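# A classification-free proof of the structure theorem for Fano manifolds with Lefschetz defect 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casagrande proved that a Fano manifold with Lefschetz defect 2 becomes, after flips, a conic bundle of relative Picard number 2. Her proof combines an earlier structure theorem with the classification of del Pezzo surfaces of Picard number 3 over non-closed fields. We give a short proof that uses neither.

## 1. Introduction

We work over $\mathbb C$, and curves are irreducible. For a closed subset $D$ of a projective variety $X$, put
$$V(D)=\{P\in N^1(X) : P\cdot C=0\text{ for every curve }C\subset D\}.$$
For a prime divisor $D$, the number $\delta(D)=\dim V(D)$ is the codimension of the image of $N_1(D)$ in $N_1(X)$. The *Lefschetz defect* $\delta_X$ is the maximum of $\delta(D)$ over all prime divisors.

**Theorem** (Casagrande [C26, Theorem 1.3]). *Let $X$ be a smooth Fano variety with $\delta_X=2$. There are smooth projective varieties and maps*
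$$X\overset{\xi}{\dashrightarrow}X'\overset{\sigma}{\longrightarrow}Z\overset{\varphi}{\longrightarrow}Y$$
*with the following properties.*

- *$\xi$ is a sequence of $K$-negative flips.*
- *$\sigma$ is the blow-up of a smooth irreducible subvariety $A\subset Z$ of codimension 2.*
- *$\varphi$ and $\zeta=\varphi\circ\sigma$ are conic bundles, with $\rho_Z-\rho_Y=1$ and $\rho_X-\rho_Y=2$.*
- *$\varphi$ is smooth over $A_Y=\varphi(A)$, $A$ is a section of $\varphi$ over $A_Y$, and $\zeta^{-1}(A_Y)\subset\operatorname{dom}(\xi^{-1})$.*

### Previous work

The cases $\delta_X\ge4$ and $\delta_X=3$ are described in [C12] and [CRS]. The only proof of the Theorem that I know has three parts.

1. The conclusion holds if some divisor $D$ with $\delta(D)=2$ admits a $K$-negative minimal model program (MMP) for $-D$ of "type (b)" [C14, §5].
2. Otherwise $X$ has a del Pezzo fibration of relative Picard number 3 [C14, §4].
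3. This second case is excluded in [C26, §3]. The classification in [BFSZ] leaves ten possible generic fibres. Three different arguments show that in each case certain divisors span a 3-dimensional space. This forces $X$ to be a product, which gives a contradiction.

### What is new

The statement is Casagrande's. The contribution here is a simpler proof, which replaces all three parts.

- We allow MMPs that are not $K$-negative, so any $D$-positive ray can be the first step. This produces a polygonal face of $\operatorname{NE}(X)$ directly, with no del Pezzo fibration (§4).
- One argument, based on a curve class of minimal degree, treats all polygons at once (§5). It needs no generic fibre, classification, intersection table or product decomposition.
- A local computation gives the conic bundle (§3).

Several ideas come from Casagrande's papers: the MMP for $-D$ and the disjoint divisors it produces [C12, §2], the elementary arguments with $\mathbb P^1$-bundles [C14, §3], and the polygon, the use of negative sections and the contraction onto a surface [C26]. We prove what we need of them. We do not treat the further results of [C26] on the case where $\varphi$ has singular fibres.

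### Results used

Besides textbook material from [H] and [KM], we use three general results.

**(T1)** For any divisor $L$ on a smooth Fano variety $X$, an MMP for $L$ can be run with any choice of $L$-negative extremal rays. It ends with a contraction of fibre type or with a model on which $L$ is semiample ([BCHM, Corollary 1.3.2], [HK, Proposition 1.11]). By scaling with $-K_X$, the rays can also be chosen $K$-negative [C12, Proposition 2.4].

**(T2)** A $K$-negative contraction of a smooth quasi-projective variety, with fibres of dimension at most 1, has smooth target. It is a conic bundle or the blow-up of a smooth centre of codimension 2 (Ando, Wiśniewski; see [AW, Theorem 4.1]).

**(T3)** An equidimensional contraction of a smooth Fano variety onto a surface has smooth target ([C08, Lemma 3.10(ii)], after Andreatta, Ballico and Wiśniewski).

From now on $X$ is smooth and Fano, with $\delta_X=2$ and dimension $n$. If $n=2$, then $X$ is the blow-up of $\mathbb P^1\times\mathbb P^1$ at a point and the Theorem is clear. So we assume $n\ge3$.

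## 2. The MMP for $-D$

A *birational contraction* is a birational map whose inverse contracts no divisor. The next lemma is a variant of [C14, Proposition 3.7].

**Lemma 1.** *Let $\mu:X\dashrightarrow Z$ be a birational contraction, with $Z$ normal and projective and $K_Z$ $\mathbb Q$-Cartier. Let $I_Z$ be the indeterminacy locus of $\mu^{-1}$. Let $\alpha:\Gamma\to X$ and $\beta:\Gamma\to Z$ be the projections from the normalized graph. Then $Z\setminus I_Z$ is identified with an open subset of $X$, and*
$$\Delta=\alpha^*K_X-\beta^*K_Z$$
*is effective with support $\beta^{-1}(I_Z)$. Every curve $C\not\subset I_Z$, with transform $C_\Gamma\subset\Gamma$, satisfies*
$$-K_Z\cdot C\ \ge\ 1+\Delta\cdot C_\Gamma .$$
*In particular $-K_Z\cdot C\ge1$, with strict inequality if $C$ meets $I_Z$.*

*Proof.* The birational morphism $Z\setminus I_Z\to X$ contracts no divisor and $X$ is smooth, so it is an open immersion. The divisor $\Delta$ is $\beta$-exceptional and $-\Delta$ is $\beta$-ample. So $\Delta$ is effective by the negativity lemma [KM, 3.39], and it contains every curve contracted by $\beta$. Finally, $-K_X\cdot\alpha_*C_\Gamma\ge1$. ∎

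A *ruled divisor* is a smooth prime divisor $E$ with a $\mathbb P^1$-bundle structure whose fibre $e$ satisfies $E\cdot e=-1$. By adjunction $-K_X\cdot e=1$. We always denote the fibre by the corresponding lower-case letter.

Let $D\subset X$ be a prime divisor, and run any MMP for $-D$:
$$X=Z_0\dashrightarrow Z_1\dashrightarrow\cdots\dashrightarrow Z_k\overset{\varphi}{\longrightarrow}Y .$$
Step $i$, for $0\le i\le k$, contracts or flips a ray $R_i$ with $D_i\cdot R_i>0$, where $D_i$ is the transform of $D$. The divisor $D$ is never contracted and $-D_i$ is never nef, so the last step $\varphi$ is of fibre type.

For small rational $\varepsilon>0$ we can write $-\varepsilon D\sim_{\mathbb Q}K_X+\Lambda$ with $(X,\Lambda)$ klt. Our MMP is therefore a $(K_X+\Lambda)$-MMP, and each $Z_i$ is klt. The image of the divisor contracted at step $i$, or the flipped locus, lies in $D_{i+1}$. Hence $I_{Z_i}\subset D_i$ for all $i$.

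Call step $i$ *transverse* if $V(D_i)\not\subset R_i^\perp$. In that case the contraction of $R_i$ is finite on the relatively ample divisor $D_i$, so its fibres have dimension at most 1.

**Lemma 2.**

(a) *For $i<k$, push-forward identifies $V(D_i)\cap R_i^\perp$ with $V(D_{i+1})$, and corresponding classes have the same pull-back to a common resolution. Also $V(D_k)\cap R_k^\perp=0$. Hence exactly $\delta(D)$ steps are transverse.*

(b) *A transverse birational step is the blow-down of a ruled divisor contained in $Z_i\setminus I_{Z_i}\subset X$.*

(c) *For $i\ge1$, the open set $Z_i\setminus I_{Z_i}\subset X$ misses the locus of $R_0$.*

*Proof.* Let $c:Z_i\to T$ be the contraction of $R_i$.

(a) Since $R_i^\perp=c^*N^1(T)$, we have $V(D_i)\cap R_i^\perp=c^*V(c(D_i))$. This settles a divisorial step, and also the last step, where $c(D_k)=T$. For a flip $c^+:Z_{i+1}\to T$, the flipped curves lie in $D_{i+1}$. The same formula then gives $V(D_{i+1})=(c^+)^*V(c(D_i))$.

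(b) Let $C$ be a contracted curve. Then $C\not\subset D_i$, so $C\not\subset I_{Z_i}$. We use Mori's argument [M, (2.3.2)]. By Kawamata–Viehweg and Grauert–Riemenschneider vanishing, $R^1c_*\mathcal O_{Z_i}=R^1c_*\omega_{Z_i}=0$. As the fibres have dimension at most 1, $R^1c_*$ also vanishes on quotients of these sheaves. So $C\cong\mathbb P^1$, and the line bundle $\mathcal L=(\omega_{Z_i}|_C)/\text{torsion}$ has degree at least $-1$.

If $rK_{Z_i}$ is Cartier, there is a nonzero map $\mathcal L^{\otimes r}\to\mathcal O_C(rK_{Z_i})$. Thus $-K_{Z_i}\cdot C\le1$, and $C$ misses $I_{Z_i}$ by Lemma 1. Now apply (T2) over $T\setminus c(I_{Z_i})$.

(c) Discrepancies of $(X,\Lambda)$ never decrease along the MMP. Those of divisors centred in the locus of $R_0$ increase strictly at the first step [KM, 3.38]. So $X\dashrightarrow Z_i$ is not a local isomorphism at any point of that locus. ∎

## 3. When the last step is transverse

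**Proposition 3.** *Suppose that $\delta(D)=2$ and that the last step of some MMP for $-D$ is transverse. Then the Theorem holds, with $Z=Z_k$.*

*Proof.* Put $I=I_Z$ and use the notation of Lemma 1. The fibres of $\varphi$ have dimension 1, and $\varphi$ is finite on $I\subset D_k$. By Lemma 1, $\varphi$ is $K$-negative. Its general fibre $\ell$ misses $I$ and has $-K_Z\cdot\ell=2$.

**Step 1. $Z$ and $Y$ are smooth, and $\varphi$ is a conic bundle, smooth over $\varphi(I)$.**

Away from $\varphi(I)$ this is (T2). Let $y\in\varphi(I)$, and let $C_1,\dots,C_s$ be the components of its fibre. A general very ample divisor $H\subset Z$ is finite of degree $H\cdot\ell$ over a neighbourhood of $y$, and has $\sum H\cdot C_j$ points over $y$. Since $Y$ is normal, $\sum H\cdot C_j\le H\cdot\ell$, and equality implies that $H$ is étale over $y$.

All these curves lie in one ray, so $\sum(-K_Z\cdot C_j)\le2$. By Lemma 1 there is only one component $C$, and $-K_Z\cdot C>1$. As $\ell$ specializes to an integral multiple of $C$, we get $\ell\equiv C$.

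Thus $H$ is étale over $y$. It is smooth at the points over $y$, which lie outside $I$, so $Y$ is smooth at $y$. Since $Z$ is Cohen–Macaulay, $\varphi$ is flat with Cohen–Macaulay fibres. The fibre over $y$ has class $[C]$, so it is integral. It has arithmetic genus 0, so it is $\mathbb P^1$.

**Step 2. $\varphi$ embeds $I$ in $Y$.**

The divisor $\Delta$ is now Cartier. Let $z\in I$ and let $C$ be the fibre through $z$. Lemma 1 gives $\Delta\cdot C_\Gamma=1$, so $C\cap I=\{z\}$.

Take a general member $\Theta_X$ of a very ample system $|-rK_X|$, and let $\Theta$ be its push-forward to $Z$. Then
$$\beta^*\Theta=\alpha^*\Theta_X+r\Delta. \tag{1}$$
Hence a local equation $\theta$ of $\Theta$, restricted to $C$, vanishes at $z$ to order exactly $r$. On the other hand, $\Theta$ has multiplicity at least $r$ at every point of $I$. To see this, evaluate (1) on the valuation given by blowing up that point; its centre on $\Gamma$ lies in the Cartier divisor $\Delta$.

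Choose analytic coordinates $(y,w)$ near $z$ with $\varphi(y,w)=y$. Then $t=\partial_w^{\,r-1}\theta$ vanishes on $I$ and has a simple zero on $C$ at $z$. So $(y,t)$ are coordinates, and near $z$ the set $I$ lies in the section $\{t=0\}$.

**Step 3. $I$ has a component $A$ of codimension 2.**

By Lemma 2, one birational step is transverse, so some prime divisor $G\subset X$ is contracted. Let $A\subset I$ be its centre, and choose $\Theta$ as above for a point $z\in A$. We use the classical Noether–Fano computation.

Blow up the successive centres of $G$, at their generic points, until $G$ appears [KM, 2.45]. Let $c_j\ge2$ be the codimension of the $j$-th centre, and $m_j$ the multiplicity along it of the strict transform of $\Theta$. Then $r\ge m_1\ge m_2\ge\cdots$. Let $n_j\ge1$ be the order along $G$ of the $j$-th exceptional divisor. Writing $a(\cdot\,,\cdot)$ for discrepancies, (1) gives
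$$\sum n_jm_j=\operatorname{ord}_G\Theta\ \ge\ r\operatorname{ord}_G\Delta=r\,a(G,Z)=r\sum n_j(c_j-1).$$
Therefore $c_1=2$.

**Step 4. The blow-up $\sigma:X'\to Z$ of $A$.**

Locally $A=\{t=u=0\}$, where $u$ is a reduced equation of $A_Y$. The two charts of $X'$ are $\{t=us'\}$ and $\{u=ts\}$. So $X'$ is normal and Gorenstein, and $K_{X'}=\sigma^*K_Z+E$, where $E$ is the exceptional divisor. Since
$$1\le\operatorname{ord}_E\Delta=a(E,Z)-a(E,X)=1-a(E,X)$$
and $X$ is smooth, $E$ is a divisor on $X$. Thus $\xi:X\dashrightarrow X'$ is a birational contraction.

Each fibre of $\zeta$ over $A_Y$ is a pair of lines $e\cup\hat e$, where $e$ is contracted by $\sigma$. We have $E\cdot e=-1$ and $E\cdot\hat e=1$, so both lines have anticanonical degree 1. Since $\hat e\not\subset I_{X'}$, Lemma 1 shows that $\hat e$ misses $I_{X'}$. Then $e\not\subset I_{X'}$, so $e$ misses $I_{X'}$ too.

Hence $\xi^{-1}$ is an open immersion near $\zeta^{-1}(A_Y)$, and $X'$ is smooth. Smoothness of $\{u=ts\}$ forces $A_Y\cong A$ to be smooth. The map $\zeta$ is equidimensional between smooth varieties, hence flat, and it is a conic bundle.

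**Step 5. $\xi$ is a sequence of $K$-negative flips.**

Write $\zeta^{-1}(A_Y)=E\cup\widehat E$, and view both divisors in $X$. They are effective and have opposite signs on $e$, so their classes are independent. Both vanish on $\ell$. By transversality and Lemma 2(a), there are $P\in N^1(X)$ and $P_Z\in V(D_k)$ with $\alpha^*P=\beta^*P_Z$ and $P\cdot\ell\ne0$.

Suppose that $\xi$ contracts a prime divisor $G$. Then $G$ misses $E\cup\widehat E$, and $\beta(\alpha^{-1}(G))\subset I\subset D_k$. So $V(G)$ contains the three independent classes $E,\widehat E,P$, contradicting $\delta_X=2$.

Thus $\xi$ is an isomorphism in codimension 1. By (T1), run a $K$-negative MMP for the transform of an ample divisor of $X'$. This divisor is movable, so all steps are flips. The last model has a small birational morphism to the smooth variety $X'$, so it equals $X'$. ∎

## 4. Otherwise $\operatorname{NE}(X)$ has a polygonal face

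By Proposition 3 and Lemma 2(a), it remains to derive a contradiction from the following assumption.

$(*)$ *For every prime divisor $D$ with $\delta(D)=2$, every MMP for $-D$ has two transverse birational steps.*

We use two elementary facts about a ruled divisor $E$ and a prime divisor $D$. First, if $D$ meets $E$ and contains no fibre $e$, then $D\cdot e>0$. Second, if $D\cdot e>0$, then every curve $C\subset E$ satisfies
$$C\equiv\lambda e+\nu C'\quad\text{for some curve }C'\subset D\cap E,\ \lambda\in\mathbb R,\ \nu\ge0. \tag{2}$$
Indeed, if $C$ is not a fibre, take $C'$ with the same image as $C$ in the base of $E$. It follows that
$$V(D)\cap e^\perp\subset V(E)\quad\text{whenever }D\cdot e>0. \tag{3}$$

Let $\delta(D)=2$. A *pair for $D$* consists of disjoint ruled divisors $F_1,F_2$ such that
$$D\cdot f_1>0,\qquad D\cdot f_2>0,\qquad V(D)\cap f_1^\perp\cap f_2^\perp=0 .$$
By $(*)$ and Lemma 2, the two transverse steps of any MMP for $-D$ give a pair for $D$. They are disjoint because the second lies in an open set of $X$ that contains no point of a divisor already contracted.

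For any pair, $F_2|_D$ is effective and nonzero, so $F_2\notin V(D)$. Hence (3) and $\delta_X=2$ give
$$V(F_1)=\langle F_2\rangle\oplus\bigl(V(D)\cap f_1^\perp\bigr),\qquad\delta(F_1)=2, \tag{4}$$
and likewise for $F_2$.

Call a ruled divisor *good* if it belongs to a pair for some $D$. Call an extremal ray of $\operatorname{NE}(X)$ *good* if its contraction is the blow-down of a good divisor along its ruling. We denote a good ray by its fibre $e$, and its locus by $E$.

**Lemma 4.** *Let $E$ be a good divisor and $R$ an extremal ray with $E\cdot R>0$. Then $R$ is good. Its locus $F_1$ belongs to a pair $F_1,F_2$ for $E$ with $F_1\cdot e>0$ and $F_2\cdot e>0$.*

*Proof.* Run an MMP for $-E$ starting with $R$, and let $F_1,F_2$ be the resulting pair. Both meet $E$ and differ from it.

Suppose that one of them has degree 0 on $e$. Then it contains a fibre $e$. By disjointness the other has degree 0 on $e$, and it also contains a fibre. Let $E$ belong to a pair for $D$, and take $0\ne P\in V(D)\cap e^\perp\subset V(E)$. Choose $F\in\{F_1,F_2\}$ with $P\cdot f\neq0$.

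The divisor $D$ meets $F$, because $F$ contains a fibre $e$. It contains no fibre $f$, because $P\in V(D)$. So $D\cdot f>0$, and (2) gives $e\equiv\lambda f+\nu C'$ with $C'\subset D$. Intersecting with $P$ gives $\lambda=0$. Then $V(D)\subset e^\perp$, contrary to the definition of a pair. Hence $F_1\cdot e>0$ and $F_2\cdot e>0$.

It remains to show that the first step, which is birational by $(*)$, is transverse. Suppose instead that $V(E)\subset R^\perp$. By Lemma 2(c), the locus of $R$ misses $F_1\cup F_2$. If $R$ contains a curve $C\subset E$, write $C\equiv\lambda e+\nu C'$ with $C'\subset F_1$. Intersecting with $F_2$ gives $\lambda=0$, so $[C']\in R$, a contradiction.

So the contraction of $R$ is finite on $E$, and its fibres have dimension at most 1. By (T2) its locus is a divisor $G$. Then $G\in V(F_1)$, and $V(F_1)\subset R^\perp$ by (4). This contradicts $G\cdot R<0$. ∎

**Lemma 5.** *Let $e,f$ be distinct good rays.*

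(a) *If $E\cdot f>0$, then $F\cdot e>0$, and $e,f$ do not span a face of $\operatorname{NE}(X)$.*

(b) *If $E\cdot f\le0$, and some good ray $g$ has $G\cdot e>0$ and $G\cdot f>0$, then $E\cap F=\emptyset$.*

(c) *$E\ne F$, and so $E\cdot f\ge0$.*

*Proof.* (a) By Lemma 4, $F$ belongs to a pair $F,F'$ for $E$, and both are positive on $e$. Let $c$ be the blow-down of $E$. If $e,f$ span a face, then $c_*f$ spans an extremal ray, and
$$c(F')\cdot c_*f=(F'\cdot e)(E\cdot f)>0,\qquad c(F)\cdot c_*f=(F\cdot e)(E\cdot f)-1\ge0 .$$
The locus of this ray contains the divisor $c(F)$, so the second inequality shows that it is of fibre type. We obtain an MMP for $-F'$ with only one birational step, contradicting $(*)$.

(b) By (a), $E\cdot g>0$. By Lemma 4 there is a prime divisor $G'$ disjoint from $G$ with $G'\cdot e>0$. If $E$ meets $F$, it contains a fibre $f$. Then $f\equiv\lambda e+\nu C'$ with $C'\subset G'$ and $\nu\ge0$. Intersecting with $G$ gives $\lambda>0$, contradicting the extremality of $f$.

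(c) Suppose $E=F$, and choose an extremal ray $g$ with $E\cdot g>0$. By Lemma 4 it is good, and $G$ is positive on both $e$ and $f$. This contradicts (b). ∎

Call $i,j\in\mathbb Z/m$ *distant* if $j\notin\{i-1,i,i+1\}$.

**Proposition 6.** *$\operatorname{NE}(X)$ has a 3-dimensional face $\tau$ with $m\ge5$ extremal rays, all good. If we number them cyclically as $e_i$, $i\in\mathbb Z/m$, then*
$$E_i\cap E_{i+1}=\emptyset,\qquad V(E_i)=\langle E_{i-1},E_{i+1}\rangle,\qquad E_i\cdot e_j>0\ \text{ for distant }i,j.$$

*Proof.* We use a remark on the polyhedral cone $\operatorname{NE}(X)$. If a nonzero effective divisor vanishes on a face $\tau_0$, then it is positive on $\tau_1\setminus\tau_0$ for some face $\tau_1\supset\tau_0$ of one dimension more. To see this, project the cone from the span of $\tau_0$ and choose an extremal ray on which the divisor is positive.

Good divisors exist, so by Lemma 4 there are good rays $g,e_1$ with $G\cdot e_1>0$. Apply the remark to $G+(G\cdot e_1)E_1$ and the ray $e_1$. We get a ray $e_2$ spanning a face with $e_1$, on which $G$ or $E_1$ is positive. It is good by Lemma 4. Lemma 5(a) gives $E_1\cdot e_2\le0$, so $G\cdot e_2>0$. Then $E_1\cap E_2=\emptyset$ by Lemma 5(b).

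Now apply the remark to $G+(G\cdot e_1)E_1+(G\cdot e_2)E_2$. We get a 3-dimensional face $\tau$ with rays $e_1,\dots,e_m$ in cyclic order. On each of them one of $G,E_1,E_2$ is positive, so all are good. By Lemma 5(a) and (c), $E_i\cdot e_{i\pm1}=0$.

Suppose $m=3$. Then $G\cdot e_3>0$, and $E_1,E_2,E_3$ are pairwise disjoint by Lemma 5(b). By (3), $V(G)$ contains a nonzero class of $V(E_1)=\langle E_2,E_3\rangle$ and a nonzero class of $V(E_2)=\langle E_1,E_3\rangle$. These are independent since $E_3\notin V(G)$. Hence $V(G)\subset\langle E_1,E_2,E_3\rangle$. As $G$ belongs to a pair, some prime divisor $G'$ is disjoint from $G$. It differs from the $E_i$, so $G'\equiv\sum x_iE_i$ with $x_i=-G'\cdot e_i\le0$. This is absurd.

So $m\ge4$. The linear form $E_i$ vanishes on $e_{i\pm1}$ and is negative on $e_i$. By convexity it is positive on the other rays of $\tau$.

If $E_{i-1}\cap E_i=\emptyset$, then $E_i$ contains no fibre $e_{i+1}$, because $E_{i-1}\cdot e_{i+1}>0$. Since $E_i\cdot e_{i+1}=0$, we get $E_i\cap E_{i+1}=\emptyset$. By induction this holds for all $i$, and so $V(E_i)=\langle E_{i-1},E_{i+1}\rangle$.

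Finally, by Lemma 4 the ray $e_2$ belongs to a pair for $E_0$, so $V(E_0)\not\subset e_2^\perp$. Hence $E_{-1}\cdot e_2\neq0$, which excludes $m=4$. ∎

## 5. The polygon does not exist

Put $a_{ij}=E_i\cdot e_j$. Let $U\subset N_1(X)$ be the span of $\tau$, and $W\subset N^1(X)$ the span of the $E_i$.

The forms $E_{i-1},E_i,E_{i+1}$ are independent on $U$, as one sees by evaluating a relation on $e_i$, $e_{i+2}$ and $e_{i+1}$ in turn. So $W\to U^*$ is surjective and $V(E_i)\cap U^\perp=0$.

The classes $e_3+a_{13}e_1$ and $e_0+a_{20}e_2$ of $U$ are killed by $E_1$ and $E_2$, so they are proportional. Comparing their degrees against $E_0$ and $-K_X$ gives
$$a_{03}(1+a_{20})=(1+a_{13})(a_{02}a_{20}-1). \tag{5}$$
In particular $a_{02}a_{20}>1$. By rotation, $a_{13}a_{31}>1$.

**Proposition 7.** $W\cap U^\perp=0$.

*Proof.* Suppose that $N\in W\cap U^\perp$ is a nonzero rational class.

**Ruled surfaces.** Let $\pi_i:E_i\to B_i$ be the ruling, and let $M$ be a nef $\mathbb Q$-divisor with $M^\perp\cap\operatorname{NE}(X)=\tau$. It is semiample. A curve in $E_i$ with class in $U$ is killed by $E_{i\pm1}$, so it lies in the ray $e_i$ and is a fibre. Hence $M|_{E_i}\equiv\pi_i^*M_i$ with $M_i$ ample.

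Since $N\notin V(E_0)$, we have $N|_{E_0}\equiv\pi_0^*N_0$ with $N_0\not\equiv0$. We may assume that
$$N_0\cdot M_0^{n-3}\ne0. \tag{6}$$
Indeed, if this number vanishes, then $n\ge4$ and $N_0^2\cdot M_0^{n-4}<0$ by the Hodge index theorem. We then replace $M$ by $M+\varepsilon N$ for a small rational $\varepsilon>0$.

Let $S_i\subset E_i$ be the ruled surface over a general complete intersection curve of $B_i$, cut out by multiples of $M_i$. (If $n=3$, then $S_i=E_i$.) The plane $N_1(S_i)$ embeds in $N_1(X)$, and its classes of $M$-degree 0 are the multiples of $e_i$. For distant $i,j$, put
$$p_{ij}=p_{ji}=\frac{E_i\cdot E_j\cdot M^{n-3}}{E_i\cdot E_j\cdot M^{n-2}}\in N_1(X).$$
This is the class of $E_j|_{S_i}$, scaled to have $M$-degree 1. Therefore $p_{ij}-p_{ik}\in\mathbb Re_i$, and $E_j\cdot p_{ij}$ has the sign of the self-intersection of $p_{ij}$ on $S_i$. Since $m\ge5$, whenever $j$ is distant from $i$, so is at least one of $j\pm1$.

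We need three rules.

**(R1)** *If $j$ and $k=j\pm1$ are both distant from $i$, then*
$$p_{ik}=p_{ij}-\frac{E_j\cdot p_{ij}}{a_{ji}}\,e_i .$$
*In particular, if $E_j\cdot p_{ij}=0$, then $p_{il}=p_{ij}$ for all $l$ distant from $i$.*

The formula holds because $E_j\cdot p_{ik}=0$. The last assertion follows by iteration, since also $E_k\cdot p_{ij}=0$.

**(R2)** *If $i,j,k$ are pairwise distant, then $E_i\cdot p_{ij}$ and $E_j\cdot p_{ij}$ have the same sign.*

The cyclic differences of $p_{ij},p_{jk},p_{ki}$ sum to zero and are multiples of the independent vectors $e_i,e_j,e_k$. So the three classes coincide. Both numbers have the sign of the self-intersection of this class on $S_k$.

**(R3)** *If $E_j\cdot p_{ij}<0$, then $a_{ji}\le a_{ij}$. If moreover $E_i\cdot p_{ij}>0$, then $a_{ji}=1$.*

Choose $k=j\pm1$ distant from $i$. The set $\Sigma=(E_i\cap E_j)_{\rm red}$ misses $E_k$. So it is finite over $B_i$, and each component of $\Sigma\cap S_i$ has class proportional to $p_{ij}$, hence negative self-intersection. A complex ruled surface has at most one negative curve, and that curve is a section [H, V.2.20–2.21]. Thus $\Sigma\to B_i$ is finite of degree 1, hence an isomorphism.

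The scheme $E_i\cap E_j$ is therefore the divisor $a_{ji}\Sigma$, both on $E_i$ and on $E_j$. Intersecting with $e_j$ shows that $a_{ji}$ divides $a_{ij}$. If $a_{ji}\ge2$, then $E_i$ and $E_j$ are tangent along $\Sigma$, so $\mathcal N_{\Sigma/E_i}=\mathcal N_{\Sigma/E_j}$. Taking $a_{ji}$-th powers gives $E_j|_\Sigma\sim E_i|_\Sigma$, and hence $E_i\cdot p_{ij}=E_j\cdot p_{ij}<0$. This proves (R3).

**A class of minimal degree.** Among the $p_{ij}$, choose a class $p$ with $-K_X\cdot p$ minimal. By (R1),
$$p=p_{ij}\quad\Longrightarrow\quad E_i\cdot p\le0\ \text{ and }\ E_j\cdot p\le0 .$$

Suppose these are always equalities. The graph of distant pairs is connected, because $i$ and $i+1$ are both distant from $i+3$. So (R1) shows that every $p_{ij}$ equals $p$. Then all the $E_j$ vanish on $p$, so $N\cdot p_{02}=0$. This contradicts (6).

Hence $p=p_{ij}$ for some $i,j$ with $E_j\cdot p<0$. Let $k=j\pm1$ be distant from $i$. By (R1), $p_{ik}=p+\lambda e_i$ with $\lambda>0$, and so
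$$E_i\cdot p_{ik}<0<E_k\cdot p_{ik}. \tag{7}$$
By (R2), no index is distant from both $i$ and $k$. The other neighbour of $j$ is distant from $k$ and differs from $i$, so it is a neighbour of $i$. After rotating or reflecting the numbering, $(i,j,k)=(0,2,3)$.

Now (R3) gives $a_{20}\le a_{02}$. Applied to (7), it also gives $a_{03}=1$. So (5) becomes
$$1+a_{20}=(1+a_{13})(a_{02}a_{20}-1)\ \ge\ 2(a_{20}^2-1).$$
This forces $a_{20}=1$, and then $a_{02}=2$ and $a_{13}=1$.

Since $a_{02}>a_{20}$, rule (R3) excludes $E_0\cdot p<0$. Hence $E_0\cdot p=0$, and (R1) gives $p_{24}=p$. The hypotheses "$p=p_{02}$ and $E_2\cdot p<0$" therefore also hold after the reflection $l\mapsto4-l$. The same computation then gives $a_{31}=1$. This contradicts $a_{13}a_{31}>1$. ∎

### End of the proof of the Theorem

By Proposition 7, $W\cong U^*$ has dimension 3, so $W\cap e_i^\perp=V(E_i)$. Put $h_i=-E_i|_{E_i}$. Then
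$$L|_{E_i}\equiv(L\cdot e_i)\,h_i\qquad\text{for all }L\in W.$$
In particular, $h_i$ is numerically a positive multiple of each of the nonzero effective divisors $E_{i+2}|_{E_i}$ and $E_{i+3}|_{E_i}$. These are disjoint, so $h_i$ is nef and nonzero, and $h_i^2\equiv0$.

Let $L=\sum E_i$. Then $L\cdot e_i\ge m-4>0$ for every $i$. So $L$ is nef on its support, hence nef. The same holds for $L\pm\varepsilon E_i$ with $\varepsilon$ small. Also $L^2\not\equiv0$ and $L^3\equiv0$. Therefore a multiple of $L$ defines a contraction $\eta:X\to S$ onto a surface, and each $E_i$ vanishes on all contracted curves. By [KM, 3.7(4)], $E_i=\eta^*C_i$ for an effective Cartier divisor $C_i$ on $S$. In particular $\rho_S\ge3$.

Since $\eta(E_i)$ is a curve, $2=\delta(E_i)\ge\rho_S-1$, so $\rho_S=3$. A prime divisor mapped to a point would have $\delta\ge3$, so $\eta$ is equidimensional. By (T3), $S$ is smooth. It is rational because $X$ is rationally connected.

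Thus $S$ is the blow-up of a Hirzebruch surface at one point, and it has exactly three negative curves. But $C_i\cdot\eta_*e_i=-1$, so the supports of the $C_i$ are $m\ge5$ distinct negative curves. This contradiction shows that $(*)$ is false, and the Theorem follows from Proposition 3. ∎
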